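\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hyp}{\R^n\setminus\R^l}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\Frloc}{F^{s,\mathrm{rloc}}_{p,q}(\Om)}
\newcommand{\Frinf}{F^{s,\mathrm{rinf}}_{p,q}(\Om)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Decomposition theorems for reinforced spaces]{A short proof of the decomposition theorems for reinforced Triebel-Lizorkin spaces}
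\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharf showed that the refined localization space $F^{s,\mathrm{rloc}}_{p,q}(\hyp)$ consists of those elements of the reinforced Triebel-Lizorkin space whose traces on $\R^l$ vanish. His proof uses wavelet bases on domains and treats critical and non-critical smoothness by different methods.

We give a direct proof which needs only two classical maximal inequalities and the description of $\F(\R^n)$ by differences. One Taylor expansion on dyadic layers around $\R^l$ produces both the trace conditions and the reinforcement condition, and shows at once that they are necessary and sufficient. The proof covers $1\le p<\infty$, $0<q\le\infty$ and $s>\sigma_{p,q}$.
\end{abstract}

\maketitle

\section{Introduction}

To build a wavelet basis for a function space on a cube, one splits a function into parts determined by its boundary values and a remainder whose boundary values vanish. The remainder is expanded in interior wavelets. For this it has to lie in a refined localization space $F^{s,\mathrm{rloc}}_{p,q}$. Triebel carried out this programme in \cite[Chapter 6]{Tri08}, provided that $s-\frac{n-l}{p}\notin\N_0$ for every face dimension $l$. For the remaining, critical values he proposed to reinforce the spaces by a weighted integrability condition.

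Scharf \cite[Theorems 3.19 and 3.20]{Sch13}, see also \cite{Sch13t}, settled the model case $\Om=\hyp$. For $1\le p,q<\infty$ and $s>0$ he proved
\begin{equation}\label{intro}
\Frloc=\Big\{f\in\Frinf:\ \tr_l D^\alpha f=0\text{ for all normal derivatives with }|\alpha|<s-\tfrac{n-l}{p}\Big\},
\end{equation}
and in \cite[Remark 3.21]{Sch13} he indicated an extension to $q<1$. His argument rests on wavelet bases on arbitrary domains, atomic decompositions, homogeneity and pointwise multipliers. The non-critical cases are then reduced, by the Fubini property and the trace theorem, to the known result for an interval. The critical cases need in addition a differentiation theorem for refined localization spaces and a higher order Hardy inequality, which has to be carried over to non-smooth functions. The later papers \cite{HSS24,HS24} quote the result from Scharf, and we know of no other proof of the full statement.

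The aim of this paper is to prove \eqref{intro} without any of these tools, see Theorem \ref{main}. What we take from the literature are standard facts on $\R^n$, stated in Section \ref{basic}; none of them involves a boundary, a weight or a trace. The values $q<1$ and $q=\infty$ need no extra argument.

The proof has two ingredients. The first is Proposition \ref{loc}: with $\delta=\min(\dist(\cdot,\R^l),1)$, the space $\Frloc$ consists of the $f\in\F(\R^n)$ with $\delta^{-s}f\in L_p$. This fact is known, see \cite[Proposition 3.13]{Sch13} and, for $q=\infty$, \cite[Remark 2.3]{HSS24}. We derive it from pointwise estimates for differences. Cutting off the differences at the distance to the boundary is an idea of Triebel, see \cite[Theorem 2.18]{Tri08}, and doubling their order in the Leibniz formula is a familiar device for pointwise multipliers.

The second ingredient, which is the main point, is the two-sided Hardy inequality in Proposition \ref{hardy}. At distance $2^{-j}$ from $\R^l$ we replace $f$ by the normal Taylor polynomial of its mollification at scale $2^{-j}$. The error is harmless for every $f$ and every $s>0$. Hence $\delta^{-s}f\in L_p$ becomes a separate condition on each Taylor coefficient. For $|\alpha|<s-\frac{n-l}{p}$ it says that a trace vanishes. For $|\alpha|=s-\frac{n-l}{p}$ it is the reinforcement condition, as the same proposition applied to $D^\alpha f$ shows.

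This argument has several relatives. Ihnatsyeva and V\"ah\"akangas \cite{IV13} used local polynomial approximation to prove Hardy inequalities in $\F(\R^n)$ for functions vanishing on a $d$-set with $n-1<d<n$. Taylor polynomials with regularized coefficients are used in the limiting cases for weighted Sobolev spaces on cones, see \cite[Chapter 7]{KMR97} and \cite{CDN10}. The use of disjoint layers in Lemma \ref{layer} is the mechanism by which Frazier and Jawerth \cite[Section 11]{FJ90} showed that traces do not depend on $q$.

\section{Preliminaries}

We write $B(x,t)$ for the closed ball with centre $x$ and radius $t$, $\chi_A$ for the characteristic function of $A$, and $\|\cdot\|_p$ for the norm of $L_p=L_p(\R^n)$. The constants in $\lesssim$ and $\sim$ do not depend on the functions, points, scales or cubes under consideration. Throughout,
\[
1\le p<\infty,\qquad 0<q\le\infty,\qquad s>0,\qquad \sigma_{p,q}=n\Big(\frac1{\min(p,q)}-1\Big)_+ .
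\]
In particular $\sigma_{p,q}=0$ if $q\ge1$. We fix $0<u<\min(1,q)$ and put
\[
\M g(x)=\sup_{t>0}\Big(\frac1{|B(x,t)|}\int_{B(x,t)}|g(x')|^u\,dx'\Big)^{1/u}.
\]
By Lebesgue's differentiation theorem, $|g|\le\M g$ almost everywhere.

\subsection{Basic properties of the spaces $\F(\R^n)$}\label{basic}

Let $\varphi\in\mathcal S(\R^n)$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. For $f\in\mathcal S'(\R^n)$ let
\[
S_jf=\big(\varphi(2^{-j}\cdot)\hat f\,\big)^\vee,\qquad f_0=S_0f,\qquad f_k=S_kf-S_{k-1}f\quad(k\in\N).
\]
The space $\F=\F(\R^n)$ is defined by the finiteness of $\|f|\F\|=\|(2^{ks}f_k)_{k\ge0}|L_p(\ell_q)\|$. For $f\in\F$ we put $G=\sup_k2^{ks}|f_k|$. Summing a geometric series gives $\F\hookrightarrow L_p$ and
\begin{equation}\label{G}
\|G\|_p\le\|f|\F\|,\qquad |f-S_jf|\lesssim2^{-js}G\quad\text{a.e.}
\end{equation}
Recall that $D^\alpha$ maps $\F$ boundedly into $F^{s-|\alpha|}_{p,q}$, see \cite[Theorem 2.3.8]{Tri83}.

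\begin{Proposition}[Maximal inequalities]\label{max}
{\rm(i)} For all sequences of measurable functions,
\[
\|(\M g_k)_k|L_p(\ell_q)\|\lesssim\|(g_k)_k|L_p(\ell_q)\|.
\]
In particular $\|\M g\|_p\lesssim\|g\|_p$.

{\rm(ii)} Let $\alpha\in\N_0^n$. If $g\in L_p$ and $\supp\hat g\subset B(0,2^{k+1})$, then
\[
|D^\alpha g(x')|\lesssim2^{k|\alpha|}\M g(x)\qquad\text{whenever }|x-x'|\le2^{1-k}.
\]
\end{Proposition}

Part (i) is the Fefferman-Stein inequality \cite{FS71}, applied to $|g_k|^u$. Part (ii) is Peetre's inequality, see \cite[Section 1.3.1]{Tri83} or \cite[Lemma 2.2.3]{Gra14}.

For $M\in\N_0$ let $\Delta_h^Mf(x)=\sum_{a=0}^M(-1)^{M-a}\binom Ma f(x+ah)$ and
\[
d_k^Mf(x)=\Big(2^{kn}\int_{|h|\le2^{-k}}|\Delta_h^Mf(x)|^u\,dh\Big)^{1/u},\qquad
E^Mf(x)=\big\|\big(2^{ks}d_k^Mf(x)\big)_{k\ge0}\big|\ell_q\big\|.
\]
Estimating each term of the difference separately, we get for $0\le i\le M$ and every $x$ with $|g(x)|\le\M g(x)$:
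\begin{equation}\label{crude}
\text{if }|f|\le\lambda|g|\text{ on }B(x,M2^{-k}),\quad\text{then}\quad d_k^if(x)\lesssim\lambda\,\M g(x).
\end{equation}

\begin{Proposition}[Differences]\label{diff}
Let $\sigma_{p,q}<s<M\in\N$. A function $f\in L_p$ belongs to $\F$ if, and only if, $E^Mf\in L_p$, and
\[
\|f|\F\|\sim\|f\|_p+\|E^Mf\|_p .
\]
\end{Proposition}

This is \cite[Theorem 3.5.3]{Tri92}; see also \cite[Theorem 3(i)]{HW23}. There the radius $t$ of the ball $|h|\le t$ runs through $(0,1)$. The dyadic form is equivalent, because the integral over the ball increases with $t$ and the term $k=0$ is controlled by $\M f$.

\subsection{Refined localization spaces}

Let $\Om\ne\R^n$ be open and $\delta(x)=\min(\dist(x,\partial\Om),1)$. We fix a Whitney decomposition with a resolution of unity as in \cite[Section 2.1.2]{Tri08}. This provides open cubes $Q_\nu\subset\Om$ of side length $2t_\nu$, where $t_\nu\le1$, such that the concentric cubes of side length $t_\nu$ are pairwise disjoint, and functions $\varrho_\nu\in D(Q_\nu)$ such that
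\[
\delta\sim t_\nu\text{ on }Q_\nu,\qquad |D^\alpha\varrho_\nu|\le c_\alpha t_\nu^{-|\alpha|},\qquad \sum_\nu\varrho_\nu=1\text{ on }\Om.
\]

\begin{Definition}
For $s>\sigma_{p,q}$ the space $\Frloc$ consists of all $f\in D'(\Om)$ with
\[
\|f|\Frloc\|=\Big(\sum_\nu\|\varrho_\nu f|\F\|^p\Big)^{1/p}<\infty.
\]
\end{Definition}

Since $\F\subset L_p$, every such $f$ is a locally integrable function on $\Om$.

\section{Decomposition theorems on $\hyp$}

\subsection{Basic notation}

Let $0\le l<n$ be integers and $m=n-l$. We write $x=(y,z)\in\R^l\times\R^m$, and from now on
\[
\Om=\hyp=\{z\ne0\},\qquad\delta(x)=\min(|z|,1),\qquad\kappa=s-\frac mp.
\]
As $\R^l$ is a null set, we do not distinguish between functions on $\Om$ and on $\R^n$. If $l=0$, then $L_p(\R^l)$ means $\mathbb C$. In this section all multi-indices are taken from
\[
\N_l^n=\{\alpha\in\N_0^n:\alpha_1=\dots=\alpha_l=0\},
\]
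so $D^\alpha$ and $x^\alpha$ involve only $z$. The layers
\[
A_j=\{(y,z):2^{-j-1}<|z|\le2^{-j}\},\qquad j\in\N_0,
\]
are pairwise disjoint, and their $z$-sections have measure $c\,2^{-jm}$.

\subsection{Reinforced spaces}

\begin{Definition}[{\cite[Definition 3.5]{Sch13}}]
The space $\Frinf$ consists of all $f\in\F$ with
\[
\|f|\Frinf\|=\|f|\F\|+\sum_{|\alpha|=\kappa}\|\delta^{-m/p}D^\alpha f\|_p<\infty.
\]
\end{Definition}

In the non-critical cases $\kappa\notin\N_0$ the sum is empty and $\Frinf=\F$. In \cite{Sch13} the weighted integrals extend only over $|z|<\varepsilon$. This gives an equivalent quasi-norm, since $D^\alpha f\in F^{m/p}_{p,q}\hookrightarrow L_p$ for $|\alpha|=\kappa$.

\subsection{An alternative characterization of the refined localization spaces}

\begin{Proposition}\label{loc}
Let $s>\sigma_{p,q}$. Then $\Frloc=\{f\in\F:\delta^{-s}f\in L_p\}$ and
\[
\|f|\Frloc\|\sim\|f|\F\|+\|\delta^{-s}f\|_p .
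\]
\end{Proposition}

\begin{proof}
Fix an integer $K>s$ and let $M=2K$. For $x\in\Om$ put $B_x=B(x,\delta(x)/2)$ and
\[
J(x)=\{k\in\N_0:M2^{-k}\le\delta(x)/2\},\qquad E_*f(x)=\big\|\big(2^{ks}d_k^Mf(x)\big)_{k\in J(x)}\big|\ell_q\big\|.
\]
Then $E_*f\le E^Mf$, and $E_*f(x)$ depends only on the values of $f$ in $B_x$. In particular $E_*(\varrho_\nu f)$ vanishes outside
\[
U_\nu=\{x\in\Om:B_x\cap Q_\nu\ne\emptyset\}\supset Q_\nu.
\]
Since $\delta$ is $1$-Lipschitz, $\delta\sim\delta(x)$ on $B_x$. So if $x\in U_\nu$, then $t_\nu\sim\delta(x)$ and $Q_\nu\subset B(x,c\,\delta(x))$. The halved cubes are disjoint, and comparing volumes gives
\begin{equation}\label{overlap}
\sum_\nu\chi_{U_\nu}\lesssim1 .
\end{equation}

\textit{First step:} We show that a function $f$ with $\delta^{-s}f\in L_p$ and $E_*f\in L_p$ belongs to $\F$, with
\begin{equation}\label{near}
\|f|\F\|\lesssim\|E_*f\|_p+\|\delta^{-s}f\|_p .
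\end{equation}
Let $g_k=f\chi_{\{\delta<3M2^{-k}\}}$. If $k\notin J(x)$, then $\delta(x)<2M2^{-k}$, so $f=g_k$ on $B(x,M2^{-k})$. By \eqref{crude} we get $d_k^Mf(x)\lesssim\M g_k(x)$ for almost all such $x$. Proposition \ref{max}(i) and a geometric series yield
\[
\|E^Mf\|_p\lesssim\|E_*f\|_p+\|(2^{ks}g_k)_k|L_p(\ell_q)\|\lesssim\|E_*f\|_p+\|\delta^{-s}f\|_p .
\]
As $|f|\le\delta^{-s}|f|$, Proposition \ref{diff} gives \eqref{near}.

\textit{Second step:} Let $f\in\Frloc$. We claim that $g=\varrho_\nu f$ satisfies
\begin{equation}\label{fried}
\|\delta^{-s}g\|_p\lesssim\|g|\F\|.
\end{equation}
If $8\sqrt n\,t_\nu>1$, this follows from $\F\hookrightarrow L_p$. Otherwise choose $k\in\N_0$ with $4\sqrt n\,t_\nu\le2^{-k}<8\sqrt n\,t_\nu$. For $x\in Q_\nu$ and $2^{-k-1}\le|h|\le2^{-k}$ the points $x+h,\dots,x+Mh$ lie outside $Q_\nu$, so $|\Delta_h^Mg(x)|=|g(x)|$. Hence $\delta^{-s}|g|\lesssim2^{ks}d_k^Mg\le E^Mg$, and \eqref{fried} follows from Proposition \ref{diff}.

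By \eqref{overlap}, only boundedly many terms of $f=\sum_\nu\varrho_\nu f$ are non-zero on any ball $B_x$. Therefore
\[
(E_*f)^p+|\delta^{-s}f|^p\lesssim\sum_\nu\Big(\big(E^M(\varrho_\nu f)\big)^p+|\delta^{-s}\varrho_\nu f|^p\Big).
\]
By Proposition \ref{diff} and \eqref{fried}, the integral of the right-hand side is $\lesssim\|f|\Frloc\|^p$. The first step now gives $f\in\F$ and $\|f|\F\|+\|\delta^{-s}f\|_p\lesssim\|f|\Frloc\|$.

\textit{Third step:} Conversely, let $f\in\F$ with $\delta^{-s}f\in L_p$. Let $x\in U_\nu$, $k\in J(x)$ and $|h|\le2^{-k}$; note that $2^k\delta(x)\ge1$. In the Leibniz formula
\[
\Delta_h^M(\varrho_\nu f)(x)=\sum_{i=0}^M\binom Mi\,\Delta_h^if(x)\,\Delta_h^{M-i}\varrho_\nu(x+ih)
\]
the last factor is $\lesssim(2^k\delta(x))^{i-M}$. Thus it is $\lesssim1$ for $i\ge K$, and $\lesssim(2^k\delta(x))^{-K}$ for $i<K$. For the terms with $i<K$ we use \eqref{crude} and the bound $|f|\lesssim\delta(x)^s|\delta^{-s}f|$ on $B_x$. This gives, almost everywhere,
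\[
2^{ks}d_k^M(\varrho_\nu f)(x)\lesssim\sum_{i=K}^M2^{ks}d_k^if(x)+\big(2^k\delta(x)\big)^{s-K}\M(\delta^{-s}f)(x).
\]
We take the $\ell_q$-norm over $k\in J(x)$. Since $K>s$, we obtain
\[
E_*(\varrho_\nu f)+|\delta^{-s}\varrho_\nu f|\lesssim\chi_{U_\nu}H,\qquad\text{where}\quad H=\sum_{i=K}^ME^if+\M(\delta^{-s}f).
\]
Now apply the first step to each $\varrho_\nu f$ and use \eqref{overlap}. It follows that $\|f|\Frloc\|\lesssim\|H\|_p$. Finally, $\|H\|_p\lesssim\|f|\F\|+\|\delta^{-s}f\|_p$ by Propositions \ref{diff} and \ref{max}(i).
\end{proof}

\subsection{Traces}

In this subsection and the next, $s>0$ is arbitrary; we do not assume $s>\sigma_{p,q}$. Let $N$ be the smallest element of $\N_0$ with $N>\kappa$, so that $|\alpha|<N$ is the same as $|\alpha|\le\kappa$. For $f\in\F$ we put
\[
b_k(y)=\max_{|\alpha|\le N}\ \sup_{|z|\le2^{-k}}2^{-k|\alpha|}|D^\alpha f_k(y,z)|,\qquad\beta_k=2^{k\kappa}\|b_k|L_p(\R^l)\|.
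\]

\begin{Lemma}\label{layer}
We have $\|(\beta_k)_k|\ell_p\|\lesssim\|f|\F\|$.
\end{Lemma}

\begin{proof}
For $(y,z')\in A_k$, Proposition \ref{max}(ii) gives $2^{ks}b_k(y)\lesssim\M(2^{ks}f_k)(y,z')\le\M G(y,z')$. Integrating the $p$-th power over $A_k$ yields $\beta_k^p\lesssim\int_{A_k}(\M G)^p$. We sum over the disjoint layers and use Proposition \ref{max}(i) and \eqref{G}.
\end{proof}

Let $|\alpha|<\kappa$. Since $\|D^\alpha f_k(\cdot,0)|L_p(\R^l)\|\le2^{-k(\kappa-|\alpha|)}\beta_k$, the limit
\[
\tr_lD^\alpha f=\lim_{j\to\infty}D^\alpha S_jf(\cdot,0)
\]
exists in $L_p(\R^l)$, and
\begin{equation}\label{tail}
2^{j(\kappa-|\alpha|)}\|\tr_lD^\alpha f-D^\alpha S_jf(\cdot,0)|L_p(\R^l)\|\le\sum_{k>j}2^{-(k-j)(\kappa-|\alpha|)}\beta_k .
\end{equation}
This limit is the usual trace. Indeed, it depends continuously on $f\in\F$ by Lemma \ref{layer}, and it is the pointwise restriction on $\mathcal S(\R^n)$, which is dense if $q<\infty$. For $q=\infty$ one argues in the larger space $F^{s-\varepsilon}_{p,1}$ with small $\varepsilon>0$.

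For every $\alpha$ with $|\alpha|\le\kappa$, including $|\alpha|=\kappa$, we define
\[
\tau^s_\alpha(f)=\Big(\sum_{j=0}^\infty2^{j(\kappa-|\alpha|)p}\,\|D^\alpha S_jf(\cdot,0)|L_p(\R^l)\|^p\Big)^{1/p}\in[0,\infty].
\]

\begin{Lemma}\label{trace}
Let $f\in\F$ and $|\alpha|<\kappa$. Then $\tau^s_\alpha(f)<\infty$ if, and only if, $\tr_lD^\alpha f=0$. In this case $\tau^s_\alpha(f)\lesssim\|f|\F\|$.
\end{Lemma}

\begin{proof}
If $\tau_\alpha^s(f)<\infty$, then $D^\alpha S_jf(\cdot,0)\to0$ in $L_p(\R^l)$, so the trace vanishes. If the trace vanishes, take the $\ell_p$-norm of \eqref{tail}. Convolution with a summable sequence is bounded on $\ell_p$, so Lemma \ref{layer} gives the estimate.
\end{proof}

\subsection{A two-sided Hardy inequality}

\begin{Proposition}\label{hardy}
Let $s>0$. For all $f\in\F$,
\[
\|f|\F\|+\|\delta^{-s}f\|_p\sim\|f|\F\|+\sum_{|\alpha|\le\kappa}\tau^s_\alpha(f),
\]
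where one side is infinite if, and only if, the other is.
\end{Proposition}

\begin{proof}
Consider the normal Taylor polynomials
\[
P_j(x)=\sum_{|\alpha|<N}D^\alpha S_jf(y,0)\,\frac{x^\alpha}{\alpha!},\qquad x=(y,z),
\]
with $P_j=0$ if $N=0$. We apply Taylor's formula in $z$ to each term of $S_jf=\sum_{k\le j}f_k$ and use \eqref{G} for $f-S_jf$. For almost all $x\in A_j$ this gives
\[
|f(x)-P_j(x)|\lesssim2^{-js}G(x)+\sum_{k\le j}2^{-(j-k)N}b_k(y).
\]
For $N=0$ the same bound holds by the definition of $b_k$. Integration over $A_j$ yields
\[
2^{js}\|f-P_j|L_p(A_j)\|\lesssim\|G|L_p(A_j)\|+\sum_{k\le j}2^{-(j-k)(N-\kappa)}\beta_k .
\]
Since $N>\kappa$ and the layers are disjoint, \eqref{G} and Lemma \ref{layer} imply
\begin{equation}\label{key}
\sum_{j=0}^\infty2^{jsp}\|f-P_j|L_p(A_j)\|^p\lesssim\|f|\F\|^p .
\end{equation}

All norms on the polynomials in $z$ of degree less than $N$ are equivalent. After scaling, this means
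\[
\int_{2^{-j-1}<|z|\le2^{-j}}|P_j(y,z)|^p\,dz\sim\sum_{|\alpha|<N}2^{-j(|\alpha|p+m)}|D^\alpha S_jf(y,0)|^p .
\]
Integrating in $y$ and summing over $j$, we obtain the first of the two relations
\[
\sum_{j=0}^\infty2^{jsp}\|P_j|L_p(A_j)\|^p\sim\sum_{|\alpha|\le\kappa}\tau_\alpha^s(f)^p,\qquad
\sum_{j=0}^\infty2^{jsp}\|f|L_p(A_j)\|^p\sim\int_{|z|\le1}|\delta^{-s}f|^p\,dx.
\]
The second holds because $\delta\sim2^{-j}$ on $A_j$. Moreover $\int_{|z|>1}|\delta^{-s}f|^p\,dx\le\|f\|_p^p$. The triangle inequality and \eqref{key} now give the assertion in both directions.
\end{proof}

\subsection{The decomposition theorem for the critical and non-critical cases}

\begin{Theorem}\label{main}
Let $n\in\N$, $l\in\N_0$, $l<n$ and $\Om=\hyp$. Let $1\le p<\infty$, $0<q\le\infty$ and $s>\sigma_{p,q}$. Then
\[
\Frloc=\Big\{f\in\Frinf:\ \tr_lD^\alpha f=0\text{ for all }\alpha\in\N_l^n\text{ with }|\alpha|<s-\tfrac{n-l}p\Big\},
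\]
and on this space the quasi-norms of $\Frloc$ and $\Frinf$ are equivalent. In particular $\Frloc=\Frinf$ if $s\le\frac{n-l}p$.
\end{Theorem}

\begin{proof}
Both sides are contained in $\F$, the left one by Proposition \ref{loc}. So let $f\in\F$; the quantities below may be infinite. Propositions \ref{loc} and \ref{hardy} give
\begin{equation}\label{one}
\|f|\Frloc\|\sim\|f|\F\|+\sum_{|\alpha|=\kappa}\tau^s_\alpha(f)+\sum_{|\alpha|<\kappa}\tau^s_\alpha(f).
\end{equation}
Suppose that $|\alpha|=\kappa$, which occurs only in the critical cases. Then $\|D^\alpha f|F^{m/p}_{p,q}\|\lesssim\|f|\F\|$. Since $S_j$ commutes with $D^\alpha$, we also have $\tau_0^{m/p}(D^\alpha f)=\tau^s_\alpha(f)$. We apply Proposition \ref{hardy} to $D^\alpha f$ with smoothness $m/p$, where only the multi-index $0$ appears. After adding $\|f|\F\|$ to both sides, it reads
\[
\|f|\F\|+\|\delta^{-m/p}D^\alpha f\|_p\sim\|f|\F\|+\tau^s_\alpha(f).
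\]
Hence, in all cases, \eqref{one} becomes
\[
\|f|\Frloc\|\sim\|f|\Frinf\|+\sum_{|\alpha|<\kappa}\tau^s_\alpha(f).
\]
By Lemma \ref{trace}, the last sum is finite exactly when all the traces in the theorem vanish, and it is then $\lesssim\|f|\F\|$.
\end{proof}

\begin{Remark}
In \cite{Sch13}, $\tr_l^rf$ denotes the collection of the traces of all normal derivatives of order at most $r$. If $0<\kappa\notin\N$, our condition is $\tr_l^{\lfloor\kappa\rfloor}f=0$. If $\kappa=r\in\N$, it is $\tr_l^{r-1}f=0$. If $\kappa\le0$, it is void. Thus Theorem \ref{main} contains Theorems 3.19 and 3.20 and Remark 3.21 of \cite{Sch13}.
\end{Remark}

\begin{Remark}
For $q<\infty$ the space in Theorem \ref{main} is the closure of $D(\Om)$ in $\Frinf$. It contains $D(\Om)$, and it is closed because the traces are continuous. For density, note that the second step of the proof of Proposition \ref{loc} applies to any partial sum of $\sum_\nu\varrho_\nu f$. Applied to the tails, it shows that the series converges to $f$ in the quasi-norm $\|\cdot|\F\|+\|\delta^{-s}\cdot\|_p$. Each term has compact support in $\Om$, so it is the limit of its mollifications in this quasi-norm.
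\end{Remark}

\section{Outlook}

The proof shows that the reinforcement condition is the limiting form of a trace condition. For every $|\alpha|\le\kappa$ the requirement is $\tau_\alpha^s(f)<\infty$. Below the critical order, the functions $D^\alpha S_jf(\cdot,0)$ converge fast enough for this to follow once their limit is zero. At the critical order they need not converge, and reinforcement asks that their $L_p(\R^l)$-norms be $p$-summable.

We have not touched the passage from $\hyp$ to wavelet bases on the cube, which is carried out in \cite[Chapter 4]{Sch13t}. Theorem \ref{main} supplies the decomposition from which that construction starts.

\begin{thebibliography}{99}

\bibitem{CDN10} M.~Costabel, M.~Dauge and S.~Nicaise. Mellin analysis of weighted Sobolev spaces with nonhomogeneous norms on cones. In \emph{Around the Research of Vladimir Maz'ya I}. Springer, 2010.

\bibitem{FS71} C.~Fefferman and E.~M. Stein. Some maximal inequalities. \emph{Amer. J. Math.}, 93:107--115, 1971.

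\bibitem{FJ90} M.~Frazier and B.~Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.}, 93:34--170, 1990.

\bibitem{Gra14} L.~Grafakos. \emph{Modern Fourier Analysis}. Third edition, Springer, 2014.

\bibitem{HSS24} M.~Hansen, B.~Scharf and C.~Schneider. Relations between Kondratiev spaces and refined localization Triebel-Lizorkin spaces. arXiv:2404.17359.

\bibitem{HS24} M.~Hansen and C.~Schneider. Refined localization spaces, Kondratiev spaces with fractional smoothness and extension operators. arXiv:2405.06316.

\bibitem{HW23} M.~Hovemann and M.~Weimar. Oscillations and differences in Triebel-Lizorkin-Morrey spaces. arXiv:2306.15239.

\bibitem{IV13} L.~Ihnatsyeva and A.~V. V\"ah\"akangas. Hardy inequalities in Triebel-Lizorkin spaces. \emph{Indiana Univ. Math. J.}, 62, 2013. arXiv:1209.5840.

\bibitem{KMR97} V.~A. Kozlov, V.~G. Maz'ya and J.~Rossmann. \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}. Amer. Math. Soc., 1997.

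\bibitem{Sch13} B.~Scharf. Wavelet decomposition techniques and Hardy inequalities for function spaces on cellular domains. arXiv:1306.3131.

\bibitem{Sch13t} B.~Scharf. \emph{Wavelets in function spaces on cellular domains}. PhD thesis, 2013. arXiv:1302.3751.

\bibitem{Tri83} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\bibitem{Tri92} H.~Triebel. \emph{Theory of Function Spaces II}. Birkh\"auser, 1992.

\bibitem{Tri08} H.~Triebel. \emph{Function Spaces and Wavelets on Domains}. European Math. Soc., 2008.

\end{thebibliography}

\end{document}
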